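# Survival probabilities of random walkers with restart: the exact critical gap and dominance at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A biased Sisyphus walker moves one site towards a trap with probability $q>1/2$ and is otherwise sent back to its starting site $x_0$. Hod recently found, in a large-$x_0$ approximation, a critical gap beyond which this walker outlives the standard biased walker at asymptotically late times. We determine the critical gap exactly and prove that it also governs finite times. At or beyond it, the Sisyphus walker has the strictly larger survival probability at *every* time $t\ge x_0+2$, with the single exception $(x_0,t)=(3,6)$. We then treat arbitrary one-dimensional diffusions and birth–death processes, restarted at independent intervals with an arbitrary common law. Either restart never lowers the survival probability at any time, or it lowers it by a factor that tends to zero. One explicit number, monotone in the initial gap, decides between the two cases.

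## I. Introduction

Restart can hasten or delay the capture of a random walker by a trap [1,2]. For biased walkers its effect on the *mean* capture time has been studied in detail [3–5]. Less is known about how the entire survival curves with and without restart are ordered.

A basic test case is the Sisyphus walk [6,7], in which every step away from the trap is replaced by a return to the starting site $x_0$. Let $S(t)$ be its survival probability. Let $V(t)$ be that of the standard walker with the same probability $q>1/2$ of stepping towards the trap. Put $p=1-q$ and $\rho=2\sqrt{pq}$. Using a large-$x_0$ expansion, Hod [8] found that $S(t)>V(t)$ for $t\to\infty$ when

$$x_0>\frac{\ln[p/(1-\rho)]}{\ln(1/q)}. \tag{1}$$

He concluded that for $q\gtrsim0.78$ the Sisyphus walker wins from every starting site. The sequel [9] treats moving traps, again at late times.

Two general results are close to our subject. Eliazar and Reuveni [10] gave hazard-rate criteria for periodic restart to make the late-time tail heavier or lighter. Vidmar [11] showed that a lifetime is stochastically prolonged by *every* restart law exactly when $V(s)V(t)\ge V(s+t)$ for all $s,t$. The standard biased walker violates this condition, because $V(t)$ is of order $t^{-3/2}\rho^t$.

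These results leave a natural question open: if restart wins in the end, how long must the walker wait for the advantage? We show that there is essentially no waiting time.

**Theorem 1.** *Let $1/2<q<1$ and define*

$$x_c(q)=\frac{\ln[p/(1-\rho)]}{\ln(\rho/q)},\qquad x_c(4/5)=4. \tag{2}$$

*(a) If $x_0\ge x_c$, then $S(t)>V(t)$ for every $t\ge x_0+2$, except at $(x_0,t)=(3,6)$. Moreover $S/V\to\infty$.*

*(b) If $x_0<x_c$, then $S/V\to0$ exponentially.*

The range of times in (a) is optimal. One has $S=V$ for $t\le x_0$, and $S<V$ at $t=x_0+1$ and at the exceptional point.

Our second result, Theorem 2 in Sec. VI, concerns restart by an independent clock. It establishes a critical gap with dominance at all times for arbitrary one-dimensional force fields and arbitrary restart laws.

## II. Description of the system

The trap is at the origin. For lattice walks we write $n=x_0$ and $c=pq^n$. The two walkers of Theorem 1 obey

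$$x\to\begin{cases}x-1&\text{with probability }q,\\ n\ \ (\text{Sisyphus})\quad\text{or}\quad x+1\ \ (\text{standard})&\text{with probability }p.\end{cases} \tag{3}$$

We use the following classical facts about the standard walker [12]. It can be absorbed only at the times $n+2j$, $j\ge0$, and this happens with probability

$$a_j=\frac{n}{n+2j}\binom{n+2j}{j}p^jq^{n+j}. \tag{4}$$

Hence

$$V(n+2j)=V(n+2j+1)=W_j\equiv\sum_{i>j}a_i,\qquad W_0=1-q^n, \tag{5}$$

$$\frac{a_{j+1}}{a_j}=pq\left[4+\frac{(n-4)(n+1)-6j}{(j+1)(n+j+1)}\right]. \tag{6}$$

The reflection principle gives the alternative form

$$V(t)=\sum_{k>(t-n)/2}\left[\binom tk-\binom t{k+n}\right]p^kq^{t-k}. \tag{7}$$

By (6), $W_j/W_{j-1}\to\rho^2$. By Stirling's formula, $V(t)\asymp t^{-3/2}\rho^t$. Here $\asymp$ means that the ratio lies between two positive constants for $t\ge n$. For fixed $n$, the constants are locally uniform in $q\in(1/2,1)$.

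## III. Survival probabilities of the Sisyphus walkers and the exact critical gap

A Sisyphus walker is absorbed at the end of its first run of $n$ steps towards the trap. This is the classical success-run problem [12]. We have $S(t)=1$ for $t<n$, and conditioning on the first restart gives

$$S(t)=\sum_{k=1}^npq^{k-1}S(t-k),\qquad t\ge n. \tag{8}$$

For $1\le k\le n$, absorption at time $n+k$ means a restart at step $k$ followed by a full run. Therefore

$$S(n+k)=1-q^n-kc,\qquad 0\le k\le n. \tag{9}$$

Let $\beta\in(0,1)$ be the unique positive solution of

$$\sum_{k=1}^npq^{k-1}\beta^{-k}=1. \tag{10}$$

Summing the series shows that $\beta^n(1-\beta)=c$, which is the characteristic equation of [8]. We claim that

$$(1-q^n)\,\beta^{t-n}\le S(t)\le\beta^{t-n+1},\qquad t\ge n. \tag{11}$$

The upper bound holds for $t<n$ and propagates by (8) and (10).

For the lower bound, label the sites by $k=n-x\in\{0,\dots,n-1\}$. The weights $\nu_k=pq^k\beta^{-k-1}$ sum to one, and one time step multiplies each of them by $\beta$. A walker started from $\nu$ therefore survives $s$ steps with probability $\beta^s$.

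The actual survivors at time $n$ have weights proportional to $q^k$. Since $\nu_k/q^k$ increases with $k$, they are stochastically farther from the trap than under $\nu$. Two walkers driven by the same coin tosses keep their order, so $S(n+s)/S(n)\ge\beta^s$. This proves (11).

It follows that

$$S(t)/V(t)\asymp t^{3/2}(\beta/\rho)^t. \tag{12}$$

The ratio diverges if $\beta\ge\rho$ and decays exponentially otherwise. Put $u=q/\rho=\frac12\sqrt{q/p}$. The left side of (10) decreases with $\beta$, so

$$\beta\ge\rho\iff F_n(u)\equiv\sum_{k=1}^nu^{k-2}\ge4\iff n\ge x_c(q). \tag{13}$$

For the last step, sum the series. The condition becomes $u^n\le(1-\rho)/p$ if $u<1$, the reverse inequality if $u>1$, and $n\ge4$ if $u=1$. This proves the late-time assertions of Theorem 1.

Since $u>1/2$, condition (13) never holds for $n=1,2$. For $n\ge3$ the function $F_n$ is convex, tends to infinity with $u$, and satisfies $F_n(1/2)<4$. Thus (13) holds exactly on an interval $q_n\le q<1$. Solving $F_3=4$, and using $F_4(1)=4$ and $F_5(1/\sqrt2)<4$, we find

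$$q_3=\frac{10+2\sqrt5}{15}>\frac{27}{28},\qquad q_4=\frac45,\qquad q_5>\frac23. \tag{14}$$

The estimate (1) approaches (2) as $q\to1/2$, but it fails at stronger bias (Table I). In particular, and contrary to Eq. (19) of [8], there is no $q$ for which the Sisyphus walker wins from every site.

| $q$ | 0.6 | 0.7 | 0.8 | 0.9 |
|---|---|---|---|---|
| Value given in [8] | 6 | 4 | 1 | 1 |
| Exact value, from (13) | 7 | 5 | 4 | 4 |

*Table I. The smallest initial gap from which the Sisyphus walker wins at late times.*

## IV. The absorption rate of walkers without restart

To reach finite times we need the shape of the hazard, that is, the absorption rate among the survivors. We show that in one dimension it is *unimodal*: first nondecreasing and then nonincreasing, where either part may be absent.

This is known for Brownian motion with constant drift [13]; see also [14]. The decomposition of the absorption time used below is due, in continuous time, to Keilson [15] and Yamazato [16]. Jedidi and Simon [17] used it to study the shape of the first-passage density.

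### A. A lemma

For an unbounded random variable $X$ with values in $\{0,1,\dots\}$, put $h^X_k=P(X=k)/P(X\ge k)$. A geometric variable $G$ has $P(G=k)=(1-\theta)\theta^k$.

**Lemma.** *Let $M$ be an unbounded mixture of geometric variables, and let $G_1,\dots,G_N$ be geometric, all independent. Then $M+G_1+\dots+G_N$ has a unimodal hazard.*

*Proof.* The tail $P(M\ge k)$ is a mixture of the sequences $\theta^k$. It is log-convex by the Cauchy–Schwarz inequality, so $h^M$ is nonincreasing.

Now let $h^X$ be unimodal and let $Y=X+G$, with $0<\theta<1$. Then

$$P(Y=k)=\theta P(Y=k-1)+(1-\theta)P(X=k),$$

and the tail probabilities satisfy the same relation. Hence $h^Y_k$ is a weighted average of $h^Y_{k-1}$ and $h^X_k$ with positive weights, where $h^Y_{-1}=0$.

If $h^Y$ never decreases, we are done. Otherwise let $k$ be the first index with $h^Y_k<h^Y_{k-1}$. Then

$$h^X_k<h^Y_k<h^Y_{k-1}\le\max_{i<k}h^X_i,$$

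so $h^X$ is nonincreasing from $k$ onwards. Induction gives $h^X_{i+1}\le h^Y_{i+1}\le h^Y_i$ for all $i\ge k$. ∎

### B. Discrete time

Consider a walk that steps from $x$ to $x-1$ with probability $q(x)\in(0,1)$, and to $x+1$ otherwise. Suppose its absorption time $T$ is almost surely finite. Let $K$ be its transition matrix restricted to $\{1,2,\dots\}$, and let $K'$ be the restriction to $\{1,\dots,n-1\}$. Splitting the path at its last visit to $n$ and using Cramer's rule gives

$$E z^T=\Big[\sum_{k\ge0}K^{2k}(n,n)z^{2k}\Big]\,\frac{z^n\,q(1)\cdots q(n)}{\det(1-zK')}. \tag{15}$$

By detailed balance, $K$ is a self-adjoint contraction in a weighted $\ell^2$ space. The spectral theorem then expresses $K^{2k}(n,n)$ as a positive mixture of sequences $\theta^k$. There is no weight at $\theta=1$, since (15) is finite at $z=1$.

The spectrum of $K'$ is real, symmetric about zero and contained in $(-1,1)$. Thus $\det(1-zK')=\prod_i(1-\theta_iz^2)$ with $0<\theta_i<1$.

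It follows that $(T-n)/2$ has the form required by the Lemma, and its hazard is unimodal. For the standard walker this hazard is $1-W_j/W_{j-1}$, with limit $1-\rho^2$. Therefore

$$\frac{W_j}{W_{j-1}}\le\max\Big\{\frac{W_i}{W_{i-1}},\,\rho^2\Big\},\qquad 1\le i\le j. \tag{16}$$

### C. Continuous time

We use Yamazato's theorem [16], which covers regular one-dimensional diffusions and birth–death processes without killing. It states that the hitting time $T$ of a point other than the starting point, conditioned to be finite, has the law of $M+\sum_iE_i$. Here $M$ is a mixture of exponential variables, and the $E_i$ are finitely or countably many exponential variables with summable means. All terms are independent.

The Lemma applies to

$$X_\epsilon=\lfloor M/\epsilon\rfloor+\sum_{i\le\epsilon^{-1/2}}\lfloor E_i/\epsilon\rfloor .$$

So the polygon through the points $(k\epsilon,\ln P(X_\epsilon\ge k))$ is concave up to some $m_\epsilon\in[0,\infty]$ and convex afterwards.

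As $\epsilon\to0$ we have $\epsilon X_\epsilon\to T$, and the polygons converge pointwise to the continuous function $\ln P(T>t)$. Take a subsequence along which $m_\epsilon\to m\in[0,\infty]$. The limit function is concave on $[0,m]$ and convex on $[m,\infty)$. Thus

$$P(T>t)=e^{-\int_0^th(w)\,dw},\quad h\text{ nondecreasing on }(0,m)\text{ and nonincreasing on }(m,\infty). \tag{17}$$

The limit of $h$ at infinity is finite, because $P(T>t)\ge P(M>t)$ decays at most exponentially.

## V. Finite-time survival of the Sisyphus walkers versus the standard walkers

We now complete the proof of Theorem 1. In subsections A–C we assume $\beta\ge\rho$, so that $n\ge3$ and $q\ge q_n$. We write $y=p/q$.

### A. The earliest times

Equations (4), (5) and (9) give

$$S(t)-V(t)=\begin{cases}-c,&t=n+1,\\ c\,(nq-2),&t=n+2,\\ c\,(nq-3),&t=n+3.\end{cases} \tag{18}$$

By (14) and $q>1/2$, we have $nq>3$ for $n\ge4$ and $2<nq<3$ for $n=3$. This settles $t\le n+3$ and produces the exception $(3,6)$.

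Since $S$ is nonincreasing, it remains to prove that

$$S(n+2j+1)>W_j\qquad\text{for all }j\ge2. \tag{19}$$

### B. Initial gaps $n\ge4$

All the inequalities (19) follow from the single inequality

$$W_2<\beta^5W_0. \tag{20}$$

Indeed, (20) forces one of $W_1/W_0$ and $W_2/W_1$ to be smaller than $\beta^2$. By (16) and $\rho\le\beta$, we then have $W_j/W_{j-1}\le\beta^2$ for all $j\ge3$. Together with (11), this gives

$$W_j\le\beta^{2j-4}W_2<\beta^{2j+1}W_0\le S(n+2j+1).$$

We prove (20) separately in two regimes.

**The regime $np\le q$.** The inequality of arithmetic and geometric means, applied to (10), gives $1\ge ny\,(q/\beta)^{(n+1)/2}$. Since $ny\le1$ and $n\ge4$,

$$\beta^5\ge q^5(ny)^{10/(n+1)}\ge q^5(ny)^2=n^2p^2q^3. \tag{21}$$

Let $n\ge5$ and $j\ge1$. The numerator of the fraction in (6) is at most $(n-5)(n+2)$, and its denominator is at least $2(n+2)$. Hence $a_{j+1}/a_j\le pq(n+3)/2$, and

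$$W_2/W_0\le p^2q^2(n+3)^2/4.$$

This is smaller than $n^2p^2q^3$, because $(1+3/n)^2\le2.56$ while $4q\ge10/3$.

Let $n=4$, so that $y\le1/4$. Equation (7) gives

$$W_2=q^8y^3(48+69y+56y^2+28y^3+8y^4+y^5)\le q^8y^3(48+85y).$$

On the other hand, (21) and $q=1/(1+y)$ give

$$\beta^5W_0\ge16q^8y^3\,\frac{4+6y+4y^2+y^3}{1+y}\ge q^8y^3(64+32y).$$

Since $53y<16$, inequality (20) follows.

**The regime $np>q$.** Here $n\ge5$ by (14), and $\beta>q$ by (10). The distinct numbers $q$ and $\beta$ both solve $z^n(1-z)=c$. They therefore lie on opposite sides of the maximum of $z^n(1-z)$:

$$q<\xi<\beta,\qquad \xi\equiv\frac n{n+1},\qquad\text{and so}\quad\beta^n>\frac1e .$$

Using $W_0-W_2=a_1+a_2$ and $1-\beta=c\beta^{-n}$, we rewrite (20) as

$$A\equiv(1-q^n)\,\beta^{-n}\sum_{i=0}^4\beta^i\;<\;B_n(q)\equiv nq+\tfrac12n(n+3)pq^2. \tag{22}$$

Suppose first that $q\le5/8$. Then $n\ge6$ by (14), and $b=\beta^n$ satisfies

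$$b(1-b)\le n(1-\beta)\beta^n=npq^n\le6\cdot\tfrac38\left(\tfrac58\right)^6<0.16.$$

As $b>1/e$, this forces $b>0.8$. Hence $A<6.25$, whereas $B_n(q)\ge B_6(1/2)=6.375$.

Suppose next that $5/8<q<\xi$. Then

$$\sum_{k=1}^n(k-2)q^{k-1}\ge-1+q^2+2q^3+3q^4>0.$$

Combining this with (10) and $\beta^{2-k}\ge1+(k-2)\ln(1/\beta)$ gives

$$\beta^2=\sum_{k=1}^npq^{k-1}\beta^{2-k}\ge1-q^n.$$

Thus $A\le\sum_{i=0}^4\beta^{i+2-n}$. For $n\ge5$ this sum decreases with $\beta\in(0,1]$, so

$$A\le\sum_{i=0}^4\xi^{i+2-n}=n\,\xi^{-n}(\xi-\xi^6).$$

The function $B_n$ is concave for $q>1/3$. It is therefore enough to bound it at the ends of the relevant interval.

- For $n=5$ we have $A<6.21$ and $2/3<q<5/6$. The endpoint values satisfy $B_5(2/3)>6.29$ and $B_5(5/6)>6.48$.
- For $n\ge6$ we have $A<ne\,[6/7-(6/7)^6]<1.26\,n$. The endpoint values satisfy $B_n(5/8)\ge(5/8+675/1024)\,n>1.28\,n$ and $B_n(\xi)\ge\frac32n\xi>1.28\,n$.

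This proves (22), and hence (20), in all cases.

### C. The initial gap $n=3$

Now $y<1/27$ by (14), and $\rho=2q\sqrt y$. Equation (7) gives

$$W_2=q^8y^3(28+62y+55y^2+28y^3+8y^4+y^5)<30.4\,q^8y^3.$$

The number of surviving Sisyphus paths with $t$ steps, $k$ of which are restarts, is the coefficient of $z^{t-k}$ in $(1+z+z^2)^{k+1}$. Keeping only the smallest values of $k$, we obtain

$$\begin{aligned}
\rho S(7)&\ge 6q^8y^{5/2}>31\,q^8y^3,\\
S(8)&\ge q^8(y^2+16y^3)>43\,q^8y^3,\\
S(9)/\rho&\ge q^8y^3\,\frac{10+51y}{2\sqrt y}>30.8\,q^8y^3.
\end{aligned}$$

In the last line we used that the fraction decreases for $y<10/51$.

Thus $S(t)>\rho^{t-8}W_2$ for $t=7,8,9$. Since $\sum_kpq^{k-1}\rho^{-k}\ge1$, the recurrence (8) extends this inequality to all $t\ge7$.

Equation (6) gives $a_{j+1}\le\rho^2a_j$ for $n=3$. Hence $W_j\le\rho^{2j-4}W_2<S(2j+4)$, which is (19). The proof of Theorem 1 is complete. ∎

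### D. Just below the threshold

Theorem 1 also shows how the advantage of restart is lost. Fix $n\ge3$ and let $q\uparrow q_n$, so that $\delta=\ln(\rho/\beta)\downarrow0$. Then there are two times

$$t_\pm=\frac{3}{2\delta}\Big[\ln\frac1\delta+\ln\ln\frac1\delta\pm C_n\Big], \tag{23}$$

with $C_n$ independent of $q$, such that the inequality of Theorem 1(a) holds up to $t_-$ and is reversed for all $t\ge t_+$.

To see this, note that by (12) the ratio $S/V$ lies within a fixed factor $C$ of $g(t)=t^{3/2}e^{-\delta t}$. Choose $t_0$ with $t_0^{3/2}>2C$. The finitely many strict inequalities with $t\le t_0$ hold at $q_n$, and hence near $q_n$.

As $\delta\to0$, we have $g(t_0)\to t_0^{3/2}$ and $g(t_\pm)\to(3/2)^{3/2}e^{\mp3C_n/2}$. The function $g$ is unimodal. For large enough $C_n$ and small $\delta$, it therefore exceeds $C$ on $[t_0,t_-]$ and stays below $1/C$ beyond $t_+$.

## VI. Arbitrary one-dimensional dynamics and arbitrary restart laws

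Now let $V(t)$ be the survival probability of any regular diffusion, or any continuous-time birth–death process with positive rates, started at $x_0>0$. The drift, diffusivity or jump rates may depend on position. We assume that the particle is removed only at the origin and reaches it almost surely.

The particle is returned to $x_0$ after successive intervals. These are independent of each other and of the motion, and are distributed as a random variable $R\in(0,\infty)$. The resulting survival probability obeys the usual renewal equation

$$V_R(t)=P(R>t)V(t)+E\big[V(R)V_R(t-R);\,R\le t\big]. \tag{24}$$

This setting does not include the Sisyphus walk, whose restarts are triggered by the path itself. Define

$$\lambda=-\lim_{t\to\infty}\frac{\ln V(t)}t,\qquad \Lambda(x_0)=E\big[e^{\lambda R}V(R)\big]\in(0,\infty]. \tag{25}$$

**Theorem 2.** *For every such process and every restart law:*

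*(a) If $\Lambda\ge1$, then $V_R(t)\ge V(t)$ for all $t\ge0$.*

*(b) If $\Lambda<1$, then $V_R(t)/V(t)\to0$ as $t\to\infty$.*

*(c) $\Lambda$ is nondecreasing in $x_0$, so a single critical gap in $[0,\infty]$ separates the two cases. This gap is finite if $\lambda>0$ and $V(t)\to1$ as $x_0\to\infty$ for each fixed $t$.*

Comparing $\Lambda$ with 1 is the natural renewal-theory test for late-time decay rates. For deterministic $R$ it is the tail criterion of [10]. The main content of the theorem is that the same test decides dominance at all times.

*Proof.* By (17), the hazard $h$ is unimodal and tends to $\lambda$. Hence there is a $t_1\in[0,\infty]$ such that $h$ is nondecreasing and at most $\lambda$ before $t_1$, and at least $\lambda$ after $t_1$. The function $U(t)=e^{\lambda t}V(t)$ therefore starts at 1, is nondecreasing up to $t_1$, and is nonincreasing afterwards.

For $0\le s\le t$ put

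$$\phi(s,t)=\frac{V(s)V(t-s)}{V(t)}=\frac{U(s)U(t-s)}{U(t)}=\exp\int_0^s\big[h(w+t-s)-h(w)\big]\,dw. \tag{26}$$

(a) We first show that for every $t$,

$$\Phi(t)\equiv P(R>t)+E\big[\phi(R,t);\,R\le t\big]\ge1. \tag{27}$$

Suppose $U(t)<1$. Then $U(t)$ is the minimum of $U$ on $[0,t]$, so $\phi(s,t)\ge U(s)$ for $s\le t$. Also $U(s)<1$ for $s>t$. Hence $\Phi(t)\ge E\,U(R)=\Lambda\ge1$.

Suppose instead $U(t)\ge1$. We claim that $\phi(s,t)\ge1$ for all $s\le t$, which gives (27). By symmetry we may assume $s\le t-s$. If $s\le t_1$, the integrand in (26) is nonnegative. If $s>t_1$, both $U(s)$ and $U(t-s)$ are at least $U(t)$, so $\phi\ge U(t)\ge1$.

By (24) and (27), the difference $\Delta=V_R-V$ satisfies

$$\Delta(t)\ge E\big[V(R)\Delta(t-R);\,R\le t\big].$$

Iterating $k$ times, and using $\Delta\ge-1$ and $0\le V\le1$, gives

$$\Delta(t)\ge-P(R_1+\dots+R_k\le t),$$

where the $R_i$ are independent copies of $R$. The right side tends to zero as $k\to\infty$.

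(b) The point $m$ in (17) is finite, since otherwise $U\ge1$ and $\Lambda\ge1$. The integrand in (26) is nonpositive for $w>m$. Therefore

$$\ln\phi(s,t)\le\sup_{a\ge0}\int_a^{a+m}h(w)\,dw<\infty.$$

Also $\phi(s,t)\to U(s)$ as $t\to\infty$. Dominated convergence gives $E[\phi(R,t);R\le t]\to\Lambda<1$.

The ratio $Q=V_R/V$ is bounded on bounded intervals and satisfies

$$Q(t)=P(R>t)+E\big[\phi(R,t)Q(t-R);\,R\le t\big].$$

For any $\eta\in(\Lambda,1)$ and all large $t$, we thus have $Q(t)\le1+\eta\sup_{[0,t]}Q$. So $Q$ is bounded. The reverse Fatou lemma now yields $\limsup Q\le\Lambda\limsup Q$, and hence $Q\to0$.

(c) Write $V_x$ for the survival probability from $x$, and let $x<x'$. The particle cannot jump over points, so the strong Markov property gives

$$P_x(\text{reach }x'\text{ before }0)\,V_{x'}(t)\le V_x(t)\le V_{x'}(t).$$

Thus $\lambda$ does not depend on $x_0$, and $\Lambda$ is nondecreasing. Under the additional hypotheses, monotone convergence gives $\Lambda(x_0)\to Ee^{\lambda R}>1$. ∎

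**Discrete time.** Theorem 2 also holds for the site-dependent walks of Sec. IV B, provided $R$ takes even integer values. Interpolate $\ln V$ linearly between even times. The resulting function has the shape (17), and at even times (24) involves only even times. At an odd time $t$, both $V$ and $V_R$ equal their values at $t-1$ if $x_0$ is even, and at $t+1$ if $x_0$ is odd.

**An explicit case.** Take Brownian motion with diffusion constant $D$ and drift $v>0$ towards the trap, restarted at Poisson rate $r$. Then $\lambda=v^2/4D$, and

$$Ee^{-sT}=\exp\big[x_0(\sqrt\lambda-\sqrt{\lambda+s})/\sqrt D\big]\qquad(s\ge-\lambda).$$

Substituting this into $\Lambda=r[1-Ee^{-(r-\lambda)T}]/(r-\lambda)$ gives

$$V_R(t)\ge V(t)\ \text{ for all }t\iff x_0\ge\frac{\sqrt D\,\ln(r/\lambda)}{\sqrt r-\sqrt\lambda}. \tag{28}$$

At $r=\lambda$ the threshold takes its limiting value $4D/v$.

**General lifetimes.** The dichotomy fails without an assumption on the dynamics. Take an integer lifetime with $V(1)=V(2)=1/2$ and $V(t)=\frac12(3/4)^{t-3}$ for $t\ge3$, and let $R=3$. Then $\Lambda=32/27>1$, but $V_R(4)=1/4<3/8=V(4)$.

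## VII. Summary and discussion

The comparison in [8] was approximate in the gap and asymptotic in time. We have replaced it by the exact threshold (2). At or beyond this threshold, Theorem 1 and Eq. (18) give the sign of $S(t)-V(t)$ at every time. The Sisyphus walker never wins asymptotically from $x_0=1$ or $2$. It wins from $x_0=3$ exactly when $q\ge(10+2\sqrt5)/15$, and from $x_0=4$ exactly when $q\ge4/5$. Slightly below the threshold it keeps its lead until the diverging time (23).

The passage from late times to all times rests on the unimodality of the absorption rate in one dimension. The same property yields a critical gap with dominance at all times for arbitrary diffusions and birth–death processes under any renewal restart law.

Below the critical gap, restart eventually loses in all these models. We have not determined how many times the two survival curves can cross before it does.
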